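\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Counting the generalized Wigner crystals of the long-range lattice gas on a square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dilute repelling particles on a square lattice can only approximate the triangular Wigner crystal. We prove that they lock into infinitely many commensurate crystals, each an exact ground state with its own plateau, for the logarithmic interaction and for every power law $1/r^p$, including unscreened Coulomb repulsion. We also count these crystals. Among the fillings $1/N$ with $N\le M$, the number with a Bravais ground state is $M^{\gamma+o(1)}$, where $\gamma=4/5$ for the logarithm, $\gamma=3/4$ for $1/r$, and $\gamma=2/3$ for all $p\ge2$. The proof combines the recently constructed Gaussian minorants for the triangular lattice with a local elastic estimate and the arithmetic of almost equilateral lattice triangles.
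\end{abstract}

\maketitle

\section{Introduction}

Charges that repel each other in a plane prefer a triangular arrangement. A square substrate forbids it, since no three of its sites form an equilateral triangle. As the filling decreases the mismatch becomes weaker, but the competing patterns become more numerous and closer in energy. Does simple commensurate order survive to arbitrarily low filling, and if so, how often does it occur?

Rademaker, Pramudya, Zaanen and Dobrosavljevi\'c \cite{RPZD} obtained an approximate phase diagram for this problem. They found plateaux of `generalized Wigner crystals' down to filling $1/9$ in simulations, and down to $1/25$ in mean field theory for the $1/r$ interaction. They conjectured that the sequence of plateaux never ends.

We prove that it never ends, for all power laws and for the logarithm, and we give an arithmetic criterion that produces the crystals. We then determine their number. The answer is a power law whose exponent depends on the range of the force: $4/5$ for the logarithm, $3/4$ for $1/r$, and $2/3$ for $1/r^2$ and all faster decays.

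The results are asymptotic, and we give no numerical value for the filling below which they apply. For $1<p<2$ we obtain only bounds on the exponent. Apart from classical facts we use one external theorem, from a computer-assisted preprint \cite{OAI}. It is stated in Eq.~(\ref{minorant}) and is not reproved here.

Section \ref{model} defines the model, states the results and reviews earlier work. Sections \ref{local} and \ref{energy} derive a lower bound for the energy that is exact on weakly strained crystals. Section \ref{arith} describes which of these crystals the square lattice offers. Section \ref{stab} shows that the best ones are ground states, and section \ref{walls} constructs the states that defeat most others.

\section{The long-range lattice gas}
\label{model}

We study the Hamiltonian $\sum_{i\ne j}V(r_{ij})(n_i-\rho)(n_j-\rho)$ on $\Z^2$, with $n_i\in\{0,1\}$ and fixed filling $\rho$. Here $V(r)=r^{-p}$ for $p>0$, and $p=0$ stands for $V(r)=-\log r$. Up to a positive factor, and an additive renormalization when $p=0$,
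\begin{equation}
V=\int_0^\infty g_\alpha\,dm(\alpha),\qquad g_\alpha(r)=e^{-\alpha r^2},\qquad dm=\alpha^{p/2-1}d\alpha .
\end{equation}
Let $V_>$ and $V_<$ be the parts with $\alpha>\alpha_0$ and $\alpha<\alpha_0$.

For a periodic set $X$ of particles, $\langle\cdot\rangle$ denotes the average over $x\in X$. The structure factor $S(k)=\langle e^{-2\pi ik\cdot x}\rangle$ is defined on the dual of the period lattice, and Fourier transforms use the same phase convention. The energy per particle is the Ewald sum
\begin{equation}
E(X)=\frac12\Big\langle\sum_{y\ne x}V_>(|x-y|)\Big\rangle+\frac\rho2\sum_{k\ne0}\widehat V_<(k)|S(k)|^2 ,
\label{ewald}
\end{equation}
up to a positive factor and an affine function of $\rho$. By Poisson summation, moving a Schwartz function from one sum to the other also changes $E$ by an affine function of $\rho$. Smooth functions of $\rho$ affect none of our statements.

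Let $e(\rho)$ be the infimum of $E$ over all periodic configurations of rational filling $\rho$, with arbitrary period. A \emph{ground state} is a periodic configuration that attains it.

For a basis $z_1,z_2$ of a sublattice $\Lambda\subset\Z^2$ of index $N$, put
\begin{equation}
T=|z_1|^2+|z_2|^2-z_1\cdot z_2,\qquad Q=T^2-3N^2 .
\end{equation}
The positive integer $Q$ measures how far the triangle $0,z_1,z_2$ is from equilateral. Let $Q(\Lambda)$ be its minimum over bases, and $Q(N)$ its minimum over all sublattices of index $N$. Define
\begin{equation}
\gamma(p)=\frac{4-p}{5-p}\quad(0\le p\le2),\qquad \gamma(p)=\frac23\quad(p\ge2).
\end{equation}

\begin{theorem}
\label{T1}
Let $p\ge0$ and $\eta>0$. The following holds for every sufficiently large $N$ with $Q(N)\le N^{\gamma(p)-\eta}$.

(i) Ground states at filling $1/N$ exist, and each is a translate of a sublattice of index $N$.

(ii) The filling $1/N$ is a plateau: there are $\mu$ and $g>0$ such that $e(\rho)\ge e(1/N)+\mu(\rho-1/N)+g|\rho-1/N|$ for $\rho$ near $1/N$.

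(iii) If periodic configurations $X_j$ have fillings $\rho_j\to1/N$ and $E(X_j)-e(\rho_j)\to0$, then the fraction of particles whose six nearest neighbors are placed as in a sublattice of index $N$ tends to one.
\end{theorem}

\begin{theorem}
\label{T2}
Let $\mathcal N_p(M)$ be the number of $N\le M$ for which some sublattice of index $N$ is a ground state. For $0\le p\le1$ and for $p\ge2$,
\begin{equation}
\mathcal N_p(M)=M^{\gamma(p)+o(1)}\qquad(M\to\infty).
\end{equation}
For $1<p<2$ we have $M^{\gamma(p)-o(1)}\le\mathcal N_p(M)\le M^{3/4+o(1)}$. In every case the fillings covered by Theorem \ref{T1} already give the lower bound.
\end{theorem}

In one dimension the ground states for convex repulsion are known at all fillings \cite{Hubbard,PU} and form a devil's staircase \cite{BB}. On the square lattice, Watson \cite{Watson} obtained exact results at high fillings for very rapidly decreasing interactions. The dilute logarithmic and Coulomb gases have been studied numerically \cite{FT,BF}. Mazel, Stuhl and Suhov \cite{MSS} classified the ground states of the hard-core model on $\Z^2$ through norm equations in the twelfth cyclotomic ring, and we describe triangles in the same ring.

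In the continuum, Theil \cite{Theil} proved crystallization for a class of short-range potentials. The local charts and the resummation of long bonds in section \ref{local} follow his ideas. Muratov and Simon \cite{MS} have announced rigidity estimates for the Coulomb and logarithmic energies, based on Voronoi cells and null Lagrangians. For $1/r$ they find infinitely many particle numbers with Bravais minimizers on a square torus. There the frustration comes from a finite box, whereas here it acts on every particle of an infinite system. We know of no earlier determination of ground states of the square-lattice Coulomb gas at arbitrarily low filling, nor of a counting law for any $p$.

Our external input is the sharp Gaussian minorant conjectured by Cohn and Kumar \cite{CK} and constructed in Ref.~\cite{OAI}. Let $A=\Z+\Z\omega$ with $\omega=e^{i\pi/3}$, and let $A^*$ be its dual. For every $\alpha>0$ there is a real radial Schwartz function $f_\alpha$ with
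\begin{equation}
f_\alpha\le g_\alpha,\qquad \widehat f_\alpha\ge0,\qquad f_\alpha=g_\alpha\ \text{on }A\setminus\{0\},\qquad \widehat f_\alpha=0\ \text{on }A^*\setminus\{0\}.
\label{minorant}
\end{equation}

\section{Dilute densities: locked particles and defects}
\label{local}

From now on $N$ is large. We rescale the substrate to $a\Z^2$, where $Na^2=v_0=\sqrt3/2$, and let $\rho$ denote the number density. Filling $1/N$ then corresponds to the density $\rho_0=1/v_0$ of $A$. Rescaling multiplies $E$ by a constant and changes the arbitrary parameter $\alpha_0$. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, never depend on $N$ or $X$.

Fix a small absolute constant $\tau$. A particle $x$ is \emph{regular} if exactly six other particles $x+e_0,\dots,x+e_5$ lie at distance less than $3/2$ from it, and
\begin{equation}
d(x):=\min_\vartheta\max_j|e_j-e^{i\vartheta}\omega^j|\le\tau .
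\end{equation}
Otherwise $x$ is \emph{irregular} and we set $d(x)=1$. Let $v(x)$ be the area of the Voronoi cell of $x$. Let $\nu(x)$ be the number of particles within distance $1/2$ of $x$, including $x$. We assign the weight
\begin{equation}
b(x)=d(x)^2\ \ \text{(regular)},\qquad b(x)=\nu(x)+v(x)\ \ \text{(irregular)} .
\end{equation}
A particle is \emph{locked} if $d(x)<a/3$, and is a \emph{defect} otherwise. Put $D=\langle b\one_{\rm defect}\rangle$.

At a locked particle, $e_{j-1}+e_{j+1}-e_j$ is a vector of $a\Z^2$ shorter than $a$, so it vanishes. The six neighbors are therefore those of a Bravais lattice $x+\Lambda_x$. Adjacent locked particles share a triangle, and hence share this lattice. Passing from neighbor to neighbor gives the \emph{locking property}: if a connected set comes within distance $1$ of $X$ and has no defect within distance $3$, then $X$ coincides with a single Bravais lattice within distance $2$ of that set.

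For regular $x$, let $r_j=|e_j|$ and $t_j=r_j^2-1$, and let $\vartheta_j$ be the angle between $e_j$ and $e_{j+1}$. The cell is a hexagon of area
\[
v(x)=\frac14\sum_j\Big[r_jr_{j+1}\tan\frac{\vartheta_j}2-\frac12(r_j-r_{j+1})^2\cot\vartheta_j\Big].
\]
Since $\sum\vartheta_j=2\pi$ and the tangent is strictly convex, Taylor expansion gives
\begin{equation}
c\sum_j\Big(\vartheta_j-\frac\pi3\Big)^2-C\sum_jt_j^2\ \le\ \frac{v(x)}{v_0}-1-\frac16\sum_jt_j\ \le\ Cd(x)^2 .
\label{area}
\end{equation}

For a radial kernel $h$ define the pressure and the excess enthalpy of a particle by
\begin{equation}
P_h=-\frac1{4v_0}\sum_\lambda|\lambda|h'(|\lambda|),\qquad
w_h(x)=\frac12\sum_{y\ne x}h(|y-x|)-\frac12\sum_\lambda h(|\lambda|)+P_h\,(v(x)-v_0),
\end{equation}
where $\lambda$ runs over $A\setminus\{0\}$. For locked $x$, let $W_h(x)$ be the value of $w_h(x)$ in the perfect lattice $x+\Lambda_x$. For defects put $W_h(x)=0$. We use the norm $\|h\|=\sup_r(1+r)^{20}(|h|+|h'|+|h''|)$.

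The influence of the defects on a particle is measured by
\begin{equation}
\Delta(x)=\sum_{y\ \rm defect}\frac{d(y)^2}{(1+|x-y|)^3},\qquad\text{and}\qquad\langle\Delta\rangle\le CD .
\label{Delta}
\end{equation}
To see the inequality, note that regular particles are $1/2$-separated, which handles the pairs with a regular member. For pairs of irregular particles, divide the plane into squares of diameter $1/2$. By Cauchy--Schwarz their contribution is at most $C$ times the sum of the squared numbers of irregular particles in the squares. This is controlled by the term $\nu$ in $b$.

\begin{lemma}
\label{CB}
With an absolute constant $C$, we have $|W_h(x)|\le C\|h\|d(x)^2$ and $|\langle w_h-W_h\rangle|\le C\|h\|D$.
\end{lemma}

\pf Let $\|h\|=1$. We first remove the terms linear in the strain.

A \emph{bond} $e$ is a regular particle $x$ together with one of its six neighbors. Let $s(e)$ be its length minus one, and $\bar s(x)$ the mean of $s$ over the six bonds at $x$. Two operations permute the finite set of bonds modulo periods. One turns a bond counterclockwise to the next neighbor. The other reverses it, or does nothing if the other end is irregular. For each bond $\beta$ of $A$, fix a word in these operations that carries the bond from $0$ to $1$ to $\beta$ along a shortest path. In $X$ the same word defines a permutation $\pi_\beta$.

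Under a displacement of the points of $A$, the first-order relative change of the distance from $0$ to $\lambda$ is a combination, with coefficients $c_\lambda(\beta)$, of the first-order changes of bond lengths. Indeed, interpolate the displacement linearly on triangles and average the longitudinal strain along $[0,\lambda]$. The strain of a triangle is a linear function of its three elongations. Only triangles meeting the segment occur, and $\sum_\beta|c_\lambda(\beta)|\le C$. A uniform dilation shows that $\sum_\beta c_\lambda(\beta)=1$.

Put $s_\lambda(e)=\sum_\beta c_\lambda(\beta)s(\pi_\beta e)$ and
\[
\tilde w(e)=w_h(x)-\frac12\sum_\lambda|\lambda|h'(|\lambda|)\,[s_\lambda(e)-\bar s(x)] .
\]
The bracket has zero sum over all bonds, because each $\pi_\beta$ is a permutation. By (\ref{area}), $v(x)-v_0=2v_0\bar s(x)+O(d(x)^2)$. Hence
\begin{equation}
2\tilde w(e)=\sum_{y\ne x}h(|y-x|)-\sum_\lambda\big[h(|\lambda|)+|\lambda|h'(|\lambda|)s_\lambda(e)\big]+O(d(x)^2),
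\label{wt}
\end{equation}
where the last term depends only on the six neighbors of $x$.

Next we match the two sums. For $R\ge1$ let $d_R$ be the maximum of $d$ within distance $10R$ of $x$. Call $R$ \emph{admissible} if $C_1R^2d_R\le1$ or $d_R<a/3$, where $C_1$ is a large constant. For admissible $R$, following bonds from $e$ labels distinct particles $y_\lambda$, $|\lambda|\le3R$, such that for some angle $\vartheta$
\begin{equation}
|y_\lambda-x-e^{i\vartheta}\lambda|\le\min\{C|\lambda|^2d_R,\ |\lambda|/10\}.
\label{chart}
\end{equation}
Those with $|\lambda|\le R$ include all particles within $R/2$ of $x$.

If $d_R<a/3$, this follows from the locking property. In the other case, the best rotations at adjacent particles differ by $O(d_R)$ modulo $\pi/3$. A path of $n\le5R$ bonds therefore ends within $Cn^2d_R<1/10$ of its ideal position. A regular particle has no other particle closer than $1-\tau$, while the covering radius of $A$ is $1/\sqrt3$. So the endpoint does not depend on the path, and no particle is missed.

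If $|\lambda|$ is admissible, Taylor's formula and (\ref{chart}) give
\begin{equation}
\big|h(|y_\lambda-x|)-h(|\lambda|)-|\lambda|h'(|\lambda|)s_\lambda(e)\big|\le C|\lambda|^{-15}d_{|\lambda|}^2 .
\label{term}
\end{equation}
In the lattice $x+\Lambda_x$ all radii are admissible, and the mean of $\tilde w$ over the six bonds at $x$ is $W_h(x)$. This proves the first claim.

In general, $d_R\ge a/3$ implies $d_R^2\le CR^3\Delta(x)$. In particular $R^{-7}\le C\Delta(x)$ for inadmissible $R$. Choose $R$ admissible with $2R$ inadmissible, taking $R=\infty$ or $R=1/2$ if all or no radii are admissible. The terms of the sums in (\ref{wt}) fall into three groups.
\begin{itemize}
\item The terms with $|\lambda|>R$, and the particles not labeled by any $|\lambda|\le R$, contribute $O(R^{-17}+\Delta(x))=O(\Delta(x))$.
\item The terms with $|\lambda|\le R$ and $d_{|\lambda|}\ge a/3$ contribute $O(\Delta(x))$ by (\ref{term}).
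\item The terms with $|\lambda|\le R$ and $d_{|\lambda|}<a/3$ occur only for locked $x$, and equal the corresponding terms for $x+\Lambda_x$.
\end{itemize}
For locked $x$ the first two bounds also hold in $x+\Lambda_x$, since $d(x)\le d_{|\lambda|}$. For a defect, $d(x)^2\le\Delta(x)$. Thus at every regular $x$ the mean of $\tilde w$ is $W_h(x)+O(\Delta(x))$. At irregular $x$ we have directly $|w_h(x)|\le C(b(x)+\Delta(x))$. Now apply (\ref{Delta}).
\epf

Narrow Gaussians make strain and defects costly. Let $0\le\chi\le1$ be smooth, equal to $1$ for $r\le1.3$ and to $0$ for $r\ge1.5$.

\begin{lemma}
\label{steep}
For all $\alpha$ above an absolute constant, $w=e^\alpha w_{\chi g_\alpha}$ satisfies $w(x)\ge c\,d(x)^2$ at locked particles and $\langle w\one_{\rm defect}\rangle\ge cD$, with an absolute $c>0$.
\end{lemma}

\pf Explicitly,
\[
w(x)=\frac12\sum_{y\ne x}\chi(|y-x|)e^{\alpha(1-|y-x|^2)}-3+3\alpha\Big(\frac{v(x)}{v_0}-1\Big).
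\]
In a $1$-separated set every Voronoi cell has area at least $v_0$, with equality only for the regular hexagon \cite{FTo}. In that case all particles beyond the six neighbors are at distance at least $\sqrt3$. By compactness there is $\tau'\in(0,1/2)$ with the following property. If $x$ is irregular, then either $v(x)\ge(1+\tau')v_0$, or two particles within distance $5$ of $x$ are closer than $1-\tau'$. Let $\nu'(x)$ count the other particles closer than $1-\tau'$ to $x$.

For regular $x$, (\ref{area}) gives
\[
w(x)\ge\frac12\sum_j(e^{-\alpha t_j}-1+\alpha t_j)-C\alpha\sum_jt_j^2+c\alpha\sum_j(\vartheta_j-\pi/3)^2 .
\]
We have $e^{-u}-1+u\ge\frac14\min(u^2,|u|)$ and $|t_j|\le3\tau$. For small $\tau$ and large $\alpha$, half of the first term is therefore at least twice the second in size. Thus $w(x)\ge c\,d(x)^2+\frac18e^{\alpha\tau'}\nu'(x)$.

An irregular $x$ with $v(x)\ge(1+\tau')v_0$ has $w(x)\ge1+v(x)+\frac12e^{\alpha\tau'}\nu'(x)$ for large $\alpha$. The other irregular particles obey the same bound with an error $-C\alpha$. Each lies within distance $5$ of a particle with $\nu'>0$. Particles with $\nu'=0$ are $1/2$-separated, so the fraction of these exceptions is at most $C\langle\nu'\rangle$. The total error $C\alpha\langle\nu'\rangle$ is absorbed by the exponential term. Finally, $\nu\le1+\nu'$, and only defects have $\nu'>0$.
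\epf

\section{The energy of a strained crystal}
\label{energy}

A comparison with the ideal lattice $A$ cannot identify ground states, since every crystal on the substrate is strained. We need a bound that loses nothing inside a weakly strained crystal. To get it we split $V$ into four short-range kernels and a long-wavelength part. Let $\epsilon_0$ be a small absolute constant.

\emph{Narrow Gaussians.} Put $V_1=\chi V_>$ and $c_1=\int_{\alpha_0}^\infty e^{-\alpha}dm$. We have $\|(1-\chi)g_\alpha\|\le C\alpha^2e^{-1.69\alpha}$ for large $\alpha$. So we can fix $\alpha_0$ such that Lemma \ref{steep} applies to all $\alpha\ge\alpha_0$ and $\|V_>-V_1\|\le\epsilon_0c_1$.

\emph{Wide Gaussians.} Let $L(k)=\int_0^{\alpha_1}\widehat g_\alpha(k)\,dm$. For $0<|k|\le1$,
\begin{equation}
L(k)\asymp|k|^{p-2}\quad(p<2),\qquad L(k)\lesssim\log(2/|k|)\quad(p\ge2).
\label{L}
\end{equation}
Let $\Theta$ be a real radial Schwartz function with $0\le\widehat\Theta\le1$, $\widehat\Theta=1$ for $|k|\le1/2$, and $\widehat\Theta=0$ for $|k|\ge1$. Then $(1-\widehat\Theta^2)L\to0$ in the Schwartz topology as $\alpha_1\to0$. The part $\widehat\Theta^2L$ contributes the energy
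\begin{equation}
E_L(X)=\frac1{2\rho}\sum_{k\ne0}L(k)|\hat\sigma(k)|^2,\qquad\sigma(z)=\sum_{y\in X}\Theta(z-y)-\rho ,
\end{equation}
where $\hat\sigma(k)=\rho\,\widehat\Theta(k)S(k)$ are the Fourier coefficients of the smoothed charge. On a Bravais lattice of locked particles $\sigma=0$, because its nonzero dual vectors are longer than $1.1$.

\emph{Intermediate Gaussians.} Approximate $\int_{\alpha_1}^{\alpha_0}g_\alpha dm$ in the Schwartz topology by a Riemann sum $G$, and let $f$ be the same combination of the minorants (\ref{minorant}). Let $V_2=(G-f)\chi(r/K_0)$ with $K_0$ large. This kernel is nonnegative, has compact support, and vanishes to second order at the nonzero radii of $A$.

Let $\Pi(k)$ be the polynomial in $|k|^2$ with a simple zero at each nonzero radius of $A^*$ below $2K_0$. Then $\widehat f/\Pi^2$ is smooth and nonnegative. For small $t>0$ define
\[
\widehat\psi=\chi(|k|/K_0)\,\Pi\,(\widehat f/\Pi^2+t)^{1/2},\qquad V_3=\psi*\psi .
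\]
The function $\psi$ is real, radial and Schwartz, and $\widehat\psi$ vanishes on $A^*\setminus\{0\}$. Moreover $V_2+V_3\to G$ in the Schwartz topology as $t\to0$ and then $K_0\to\infty$.

We fix these choices so that the sum $V_4$ of all the remainders has $\|V_4\|\le2\epsilon_0c_1$. None of them depends on $N$. With $U=V_1+V_2+V_3+V_4$ and $W=W_U$, put
\begin{equation}
F(X)=\langle w_U\rangle+E_L(X).
\end{equation}
Since $\langle v\rangle=1/\rho$, the difference $F-E$ is a smooth function of $\rho$ alone, and we may minimize $F$. For locked $x$ we have $W(x)=F(\Lambda_x)$.

\begin{lemma}
\label{key}
At locked particles $W(x)\asymp d(x)^2$. There is $\kappa\in(0,1/3)$, independent of $N$, such that every periodic $X\subset a\Z^2$ satisfies
\begin{equation}
F(X)\ge\langle W\one_{d\le\kappa a}\rangle+c\langle b\one_{d>\kappa a}\rangle+E_L(X).
\label{lower}
\end{equation}
If $X$ is $1/2$-separated, then also
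\begin{equation}
F(X)\le\langle W\rangle+CD+E_L(X).
\label{upper}
\end{equation}
\end{lemma}

\pf The upper bounds follow from Lemma \ref{CB} after smoothing $U$ on $r<1/2$.

At locked particles $w_{V_1}=W_{V_1}$. Integrate Lemma \ref{steep} over $\alpha$ and apply Lemma \ref{CB} to $V_4$. For small $\epsilon_0$ this gives
\begin{equation}
\langle w_{V_1+V_4}\rangle\ge\langle W_{V_1+V_4}\rangle+cD,\qquad W_{V_1+V_4}(x)\ge c\,d(x)^2\quad(x\text{ locked}).
\label{V14}
\end{equation}

The other two kernels have nonnegative local energies. First, $w_{V_2}(x)=\frac12\sum_{y\ne x}V_2(|y-x|)\ge0$. Second, Poisson summation over dilates of $A$ gives $P_{V_3}=\rho_0^2\widehat\psi(0)^2/2$. Expanding the square then shows that
\[
\langle w_{V_3}\rangle=\langle I\rangle,\qquad I(x)=\frac12\int_{{\rm cell}(x)}u^2,\qquad u(z)=\sum_{y\in X}\psi(z-y)-\rho_0\widehat\psi(0).
\]
In particular $W_{V_3}(x)=\frac12\int_{{\rm cell}(x)}u_x^2$, where $u_x$ is the field of $x+\Lambda_x$. Hence $W_{V_2},W_{V_3}\ge0$, and $W\ge c\,d^2$ at locked particles.

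Now let $d(x)\le\kappa a$. Either $w_{V_2}(x)=W_{V_2}(x)$, or there is a defect within a bounded distance of $x$. In the latter case $\Delta(x)\ge ca^2$ and $W_{V_2}(x)\le C\kappa^2a^2$. In both cases
\[
w_{V_2}(x)\ge W_{V_2}(x)-C\kappa^2\Delta(x).
\]

To compare $u$ with $u_x$ on the cell of $x$, use the three groups in the proof of Lemma \ref{CB}. The first contributes $O(\Delta(x))$ and the third contributes nothing. In the second, corresponding particles differ in position by at most $C|\lambda|^2d_{|\lambda|}$, and $d_{|\lambda|}\le3d_{|\lambda|}^2/a\le C|\lambda|^3\Delta(x)/a$. Thus $|u-u_x|\le C\Delta(x)/a$. By Lemma \ref{CB}, the $L^2$ norm of $u_x$ on the cell is at most $Cd(x)\le C\kappa a$. Therefore
\[
I(x)\ge W_{V_3}(x)-C\kappa\Delta(x).
\]

At particles with $d>\kappa a$ we use only $w_{V_2}\ge0$ and $I\ge0$. By (\ref{Delta}) the total error is at most $C\kappa D$, which (\ref{V14}) absorbs for small $\kappa$.
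\epf

\section{Almost equilateral sublattices}
\label{arith}

Identify $\Z^2$ with $\Z[i]$. To a positively oriented basis $z_1,z_2$ of index $N'$ associate
\begin{equation}
\xi=z_2-\bar\omega z_1,\qquad\xi'=z_2-\omega z_1,\qquad|\xi|^2=T+\sqrt3N',\qquad|\xi'|^2=T-\sqrt3N'.
\label{xi}
\end{equation}
Here $\xi$ belongs to the twelfth cyclotomic ring $\mathcal O=\Z[i,\omega]$. The prime on $\xi$ is the automorphism that fixes $i$ and changes the sign of $\sqrt3$. Every $\xi\in\mathcal O$ with $|\xi|>|\xi'|$ arises in this way, and $Q=|\xi\xi'|^2$.

The linear map taking $1,\omega$ to $z_1,z_2$ is $z\mapsto(\xi z-\xi'\bar z)/(i\sqrt3)$. Its shear is $|\xi'/\xi|=\sqrt Q/(T+\sqrt3N')$. After rescaling, the cell area is $v_0N'/N$. So the particles of $a\Lambda$, for $\Lambda$ of index $N'$, have
\begin{equation}
d^2\asymp\min\Big\{1,\ \frac{Q(\Lambda)+(N'-N)^2}{N^2}\Big\}.
\label{dQ}
\end{equation}

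The next two lemmas say that indices with small $Q$ cannot lie close together, and rarely lie far apart.

\begin{lemma}
\label{repel}
If $N_1\ne N_2$ lie in $[M/4,4M]$ and $Q(N_1),Q(N_2)\le Y$, then $|N_1-N_2|\ge cM/Y$.
\end{lemma}

\pf We may assume that $Y/M$ is small. Let $t=T_1-T_2$ and $n=N_1-N_2$. Since $0<T_i-\sqrt3N_i\lesssim Y/M$, we have $|t-\sqrt3n|\lesssim Y/M$, and hence $|t+\sqrt3n|\lesssim|n|$. The integer $t^2-3n^2$ is nonzero, so $1\lesssim|n|Y/M$.
\epf

\begin{lemma}
\label{gaps}
Fix a small $\eta>0$. Let $M$ be large, $H\le M^{1/2}$, $Y\le M$ and $HY\ge M^{1+\eta}$. The set of $t\in[M/2,3M]$ for which $[t,t+H]$ contains no $N'$ with $Q(N')\le Y$ has measure at most $M^{2+\eta}/(HY)$.
\end{lemma}

\pf We estimate a variance by Poisson summation, as is standard for lattice points in thin annuli. The pairs $(\xi,\xi')$ form a lattice in $\mathbb C^2$. Its dual consists of the pairs $(k,k')$ with $k$ in a fixed fractional ideal. We need three facts about the nonzero $k$.

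(a) $|kk'|\ge c$, because norms have bounded denominators.

(b) At most $Cs^2s'^2$ of them have $|k|\le s$ and $|k'|\le s'$. This follows by applying (a) to differences and covering the region with small boxes.

(c) For any $\epsilon>0$, only $O_\epsilon((2+|kk'|)^\epsilon)$ of them share a given $|k|$. Indeed $|k|$ determines $|k'|$, and the number of ideals of given norm obeys the divisor bound. Two generators of one ideal with equal moduli differ by a root of unity.

Take smooth bumps $\Phi\ge0$ on $(0,1)$ and $\Psi\ge0$ on the unit disc. With a small constant $c$, put
\[
\ell=\frac{cH}{\sqrt M},\qquad\ell'=c\sqrt{\frac YM},\qquad r^2=2\sqrt3\,(t+1),\qquad
Z(r)=\sum_{\xi\in\mathcal O}\Phi\Big(\frac{|\xi|-r}{\ell}\Big)\Psi\Big(\frac{\xi'}{\ell'}\Big).
\]
If $Z(r)\ne0$, then (\ref{xi}) supplies an index in $[t,t+H]$ with $Q\le Y$.

In the Poisson expansion of $Z$, the zero mode is of order $Z_0=\sqrt M\ell\ell'^2\asymp HY/M$. The mode $k$ is a constant times
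\[
\ell'^2\widehat\Psi(\ell'k')\int\Phi\Big(\frac{s-r}\ell\Big)J_0(2\pi|k|s)\,s\,ds .
\]
Let $\epsilon=\eta/5$. Up to an error smaller than any power of $1/M$, only $|k|\le M^\epsilon/\ell$ and $|k'|\le M^\epsilon/\ell'$ contribute. For such $k\ne0$, (a) gives $|k|r\gtrsim\sqrt YM^{-\epsilon}\gg1$. By the large-argument form of $J_0$, the mode then equals $\sum_\pm e^{\pm2\pi i|k|r}B_\pm(r)$ with
\[
|\partial_r^jB_\pm|\le C_j\,\ell\ell'^2(r/|k|)^{1/2}r^{-j}.
\]

For each sign, average the squared modulus of the sum over $k\ne0$ against a smooth weight on $r\asymp\sqrt M$. Integration by parts removes all pairs except those with $\big||k_1|-|k_2|\big|\le M^{\epsilon-1/2}$. For these, $|k_1|^2-|k_2|^2$ is an element of $\mathbb Q(\sqrt3)$ with bounded denominator. It is $O(M^{2\epsilon}/H)$, and its conjugate is $O(M^{1+2\epsilon}/Y)$. Its norm is thus $O(M^{4\epsilon-\eta})$, so it vanishes.

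Only the pairs with $|k_1|=|k_2|$ remain. By (c) and (b), the mean square of the nonzero modes is at most
\[
CM^\epsilon\ell^2\ell'^4\sqrt M\sum_k|k|^{-1}\lesssim M^{4\epsilon}Z_0 .
\]
By Chebyshev's inequality, $Z(r)=0$ on a fraction $O(M^{4\epsilon}/Z_0)$ of the range.
\epf

\section{Generalized Wigner crystals and their plateaux}
\label{stab}

We now prove Theorem \ref{T1}. We may take $\eta$ small. Write $\gamma=\gamma(p)$, $Y=N^{\gamma-\eta}$ and $\varepsilon=\sqrt Y/N$, so that $\varepsilon=o(a)$. Let $w_*$ be the least value of $F$ among sublattices of index $N$. By (\ref{dQ}) and Lemma \ref{key}, $w_*\le C\varepsilon^2$.

Fix a large constant $K$, and call a particle \emph{strained} if $d(x)>K\varepsilon$. Any other particle is locked. It is \emph{native} if $\Lambda_x$ has index $N$, and a \emph{rival} otherwise. Let $B=\langle b\one_{\rm strained}\rangle$, and let $\phi$ be the fraction of rivals. Native particles have $W\ge w_*$, and strained particles have $b\ge K^2\varepsilon^2$. So (\ref{lower}) gives
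\begin{equation}
F(X)-w_*\ge cB+E_L(X)-C\varepsilon^2\phi .
\label{pre}
\end{equation}

By (\ref{dQ}), the index $N'$ of a rival has $Q(N')\lesssim Y$ and $|N'-N|\lesssim\sqrt Y$. Lemma \ref{repel} gives $|N'-N|\gtrsim N/Y$. For $p\ge2$ we have $Y=N^{2/3-\eta}$, so these bounds are incompatible and $\phi=0$.

For $p<2$ rivals can exist, but they are charged. There is $\delta\asymp1/Y$ such that, whenever $|\rho-\rho_0|\le\delta$, the density of every rival lattice differs from $\rho$ by at least $\delta$. We restrict $\rho$ to this range. Small rival domains then pay for their boundaries, and large ones pay for their charge.

\begin{lemma}
\label{rivals}
For $p<2$ we have $\varepsilon^2\phi\lesssim N^{-\eta/2}(B+E_L)$.
\end{lemma}

\pf Choose a multiple $R$ of $a$ with $R\asymp N^{1-\gamma}$, and put $t=N^{\eta/4}$. The value of $\gamma$ is such that
\begin{equation}
a^2/R\asymp N^\eta\varepsilon^2,\qquad\delta^2R^{2-p}\asymp N^{3\eta}\varepsilon^2 .
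\label{scales}
\end{equation}
Tile the plane with squares of side $R$. The tiling and $X$ have a common period. For a square with center $z_0$, let $\beta$ be the total weight $b$ of the strained particles within $10R$ of $z_0$. These discs have bounded overlap. A square contains $O(R^2)$ rivals, and we consider only squares with at least one.

\emph{Squares that pay through strain.} If $\beta\ge a^2R/t^2$, then (\ref{scales}) gives $\varepsilon^2R^2\lesssim N^{-\eta/2}\beta$, which suffices.

Suppose instead that $\beta<a^2R/t^2$. Then the disc has no irregular particle, so it is tiled by nearly regular hexagonal cells up to its boundary layer. It contains $j\le9\beta/a^2\le9R/t^2$ defects. Call $s\in[2R,3R]$ \emph{good} if the circle $|z-z_0|=s$ has no defect within distance $t$. The good radii have measure at least $R-2tj\ge R/2$.

Most horizontal lines through the square stay farther than $3$ from all $j$ defects, and each such line crosses every good circle. By the locking property, $X$ coincides with one Bravais lattice $\Gamma$ within $t/2$ of all good circles, and also near these lines up to radius $4R$.

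If $\Gamma$ is not a rival lattice, every rival in the square lies within $3$ of the horizontal line through a defect. There are $O(Rj)$ such particles, and $\varepsilon^2Rj\lesssim N^{-\eta}\beta$, which again suffices.

\emph{Charged squares.} In the remaining squares $\Gamma$ is a rival lattice, with cell area $v_\Gamma$. Let $n_X$ and $n_\Gamma$ be the numbers of points of $X$ and $\Gamma$ inside a good circle. The two configurations agree near the circle, so the Voronoi cells of these points have the same union. By Cauchy--Schwarz,
\[
v_\Gamma|n_X-n_\Gamma|\le\sum_{x\ \rm inside}|v(x)-v_\Gamma|\lesssim\varepsilon R^2+R\sqrt\beta\lesssim N^{1-3\gamma/2}.
\]
Since $\gamma>2/3$, the right side tends to zero. Hence $n_X=n_\Gamma$.

Let $\one_s$ be the indicator of the interior of that circle. The function $\Theta*\one_s-\one_s$ decays faster than any power of the distance to the circle. Both $X$ and $\Gamma$ lie in $a\Z^2$, and they agree within $t/2$ of the circle. So the sums of this function over $X$ and over $\Gamma$ differ by $O(N^{-10})$. Also $\sum_{y\in\Gamma}\Theta(z-y)=1/v_\Gamma$ for all $z$. Therefore
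\[
\int\one_s\,\sigma=\pi s^2\,(1/v_\Gamma-\rho)+O(N^{-10}).
\]
Let $\zeta$ be the average of $\one_s$ over the good radii. Then $0\le\zeta\le1$, $|\nabla\zeta|\le2/R$ and $|\int\zeta\sigma|\ge\delta R^2$.

Let $J$ be the number of charged squares per unit area. Form $Z=\sum\pm\zeta$ over these squares, using the sign of $\int\zeta\sigma$. The spatial means of $Z^2$ and $|\nabla Z|^2$ are $O(JR^2)$ and $O(J)$. H\"older's inequality then gives $\sum_k|k|^{2-p}|\hat Z(k)|^2\lesssim JR^p$. The spatial mean of $Z\sigma$ is at least $J\delta R^2$. By Cauchy--Schwarz and (\ref{L}),
\[
(J\delta R^2)^2\lesssim JR^p\,E_L .
\]
The fraction of particles that are rivals in charged squares is $O(JR^2)$. By (\ref{scales}), $\varepsilon^2JR^2\lesssim N^{-3\eta}E_L$.
\epf

Combining this with (\ref{pre}), we obtain for every $p\ge0$
\begin{equation}
F(X)-w_*\ge c\,(B+\varepsilon^2\phi)\qquad\text{when }|\rho-\rho_0|\le\delta .
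\label{final}
\end{equation}
At $\rho=\rho_0$ the minimum of $F$ is thus $w_*$. A minimizer has only native particles, so by locking it is a single Bravais lattice. This proves (i).

Native particles have $v=v_0$ exactly. Rivals have $|v-v_0|\lesssim\varepsilon$, and strained particles have $|v-v_0|\lesssim b/\varepsilon$. Hence (\ref{final}) implies
\[
F(X)-w_*\ge c\,\varepsilon\,|1/\rho-v_0| ,
\]
which proves (ii).

Finally, (\ref{final}) bounds the fraction of non-native particles by $C(F-w_*)/\varepsilon^2$. Lemma \ref{wall} below, applied to an optimal sublattice, shows that $\inf F\le w_*+o(1)$ as $\rho\to\rho_0$. This proves (iii) and completes the proof of Theorem \ref{T1}.

As an example, take $z_1=(2y,0)$ and $z_2=(y,x)$. This crystal has rows along an axis, as proposed in Ref.~\cite{RPZD}. It has $N=2xy$ and $Q=(x^2-3y^2)^2$. The solutions of Pell's equation $x^2-3y^2=1$ give $Q=1$ at
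\[
N=4,\ 56,\ 780,\ 10864,\ \dots
\]
At these $N$, a basis with another value of $T$ has $Q\gtrsim N$. A basis with the same $T$ has a $\xi$ that differs by a twelfth root of unity, which amounts to a change of basis and a rotation of the substrate. So for each $p$ and all large members of this sequence, the ground states are exactly this lattice, its rotation by $90^\circ$, and their translates.

\section{Domain walls and lamellae}
\label{walls}

A poorly fitting crystal can be beaten by a better one of slightly different density, with domain walls supplying the difference. This is the familiar discommensuration mechanism \cite{Bak}. For $p<1$ the efficient walls run almost parallel to their displacement vector, so that each carries very little charge per unit length.

\begin{lemma}
\label{wall}
Let $\bar p=\min(p,1)$. Let $\Lambda\subset a\Z^2$ be a lattice of locked particles with density $\rho_\Lambda$. Let $\delta$ be rational with $0<|\delta|\le ca$, and put $k_0=(|\delta|/a)^{2/(3-\bar p)}$. There is a periodic $X\subset a\Z^2$ of density $\rho_\Lambda/(1+\delta)$ with
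\[
F(X)\le F(\Lambda)+Ca^2k_0\log(1/k_0).
\]
\end{lemma}

\pf Since $k_0\ge|\delta|/a$, we can choose $k=(k_1,k_2)$ with $ak_1=\delta$, with $ak_2$ rational, and with $|k|\asymp k_0$. Take
\[
X=\{\lambda+(a,0)\lfloor k\cdot\lambda\rfloor:\ \lambda\in\Lambda\}.
\]
This set is periodic, has the required density, and has $d\lesssim a$ everywhere. The values $k\cdot\lambda$ modulo $1$ are uniformly distributed on a cyclic group of order at least $c/k_0$. So only a fraction $O(k_0)$ of the particles have a changed neighborhood. By (\ref{upper}), $F(X)\le F(\Lambda)+Ca^2k_0+E_L(X)$.

To estimate $E_L$, put $\tilde\lambda=\lambda+(a,0)\,k\cdot\lambda$. These points form a lattice whose nonzero dual vectors are longer than $1.1$. Up to a translation, the particles are at $\tilde\lambda+(a,0)u$, where
\[
u=\tfrac12-\{\tilde k\cdot\tilde\lambda\},\qquad\tilde k=k/(1+\delta),
\]
and braces denote the fractional part. For $0<|q|\le1$,
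\[
S(q)=\sum_{n\ge1}\frac{(-2\pi iaq_1)^n}{n!}\big\langle u^ne^{-2\pi iq\cdot\tilde\lambda}\big\rangle .
\]
We bound each term in the $\ell^2$ norm with weight $L(q)\lesssim|q|^{\bar p-2}$.

For $n\ge2$ we have $L(q)q_1^{2n}\lesssim|q|^2$. By Parseval's identity, the weighted sum is controlled by the mean square difference of $u^n$ between neighbors, which is $O(k_0)$. Together these terms have squared norm $O(a^4k_0)$.

For $n=1$, truncate the Fourier series of the sawtooth $\frac12-\{s\}$ at order $j_0=\lfloor1/(20|\tilde k|)\rfloor$. The remainder is at most $C\min\{1,1/(j_0\,{\rm dist}(s,\Z))\}$, so its mean square is $O(k_0)$. Since $L(q)q_1^2\lesssim1$, it contributes $O(a^2k_0)$. The harmonic $j$ has amplitude $1/(2\pi|j|)$, and within $|q|\le1$ it appears only at $q=j\tilde k$. The harmonics therefore contribute at most
\[
Ca^2k_1^2\sum_{j=1}^{j_0}(jk_0)^{\bar p-2}\lesssim\delta^2k_0^{\bar p-2}\log(1/k_0)=a^2k_0\log(1/k_0).
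\]
\epf

For $p\ge2$ charge separation is cheap, and wide lamellae of two crystals do better.

\begin{lemma}
\label{lam}
Let $p\ge2$ and $N_1<N<N_2$, with $|N_i-N|\le2H$, $Q(N_i)\le Y$ and $Y+H^2=o(N)$. There is a periodic $X$ of filling $1/N$ with $F(X)\lesssim(Y+H^2\log N)/N^2$.
\end{lemma}

\pf The two lattices are locked by (\ref{dQ}), and both are invariant under $\ell\Z^2$ with $\ell=aN_1N_2$. Fill alternating horizontal strips of heights $\ell N_1(N_2-N)$ and $\ell N_2(N-N_1)$ with them. The filling is exactly $1/N$.

Remove the particles within distance $1$ of an interface. Put them on the sites nearest to the centers of distinct, equally oriented triangles well inside a strip. The result is $1/2$-separated and has bounded Voronoi cells. Both heights exceed $N^2$, so $D\lesssim N^{-2}$, and $\langle W\rangle\lesssim(Y+H^2)/N^2$.

The field $\sigma$ is $O(H/N)$ plus a bounded term that decays rapidly away from the interfaces and the moved particles. Its mean square is thus $O(H^2/N^2)$. The periods are at most $N^5$, so (\ref{L}) gives $E_L\lesssim H^2N^{-2}\log N$. Now apply (\ref{upper}).
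\epf

We can now prove Theorem \ref{T2}. Let $\eta>0$ be small.

\emph{Lower bound.} Apply Lemma \ref{gaps} with $Y=M^{\gamma-2\eta}$ and $H=M^{1+2\eta}/Y$. The exceptional set has measure at most $M^{1-\eta}$. So at least $cM/H=cM^{\gamma-4\eta}$ integers $N\in[M/2,4M]$ have $Q(N)\le Y\le N^{\gamma-\eta}$. Theorem \ref{T1} applies to all of them.

\emph{Upper bound.} Put $\bar\gamma=\gamma(\bar p)$ for $p<2$ and $\bar\gamma=2/3$ for $p\ge2$. Let $N\in[M,2M]$, $H=M^{1-\bar\gamma}$ and $M^{\bar\gamma+\eta}\le Y\le M^{1-\eta}$. Suppose that each of $[N-2H,N)$ and $(N,N+2H]$ contains an index with $Q\le Y$. Then some configuration of filling $1/N$ has
\[
N^2F\lesssim Y+M^{\bar\gamma}\log M\lesssim Y .
\]
For $p\ge2$ this is Lemma \ref{lam}. For $p<2$ it follows from (\ref{dQ}) and Lemma \ref{wall} with $|\delta|\lesssim H/M$, because $H^2\le M^{\bar\gamma}$ and
\[
N^2a^2k_0\lesssim M\,(H^2/M)^{1/(3-\bar p)}=M^{\bar\gamma}.
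\]

On the other hand, (\ref{lower}) and (\ref{dQ}) show that every sublattice of index $N$ has $N^2F\gtrsim\min\{N^2,Q(N)\}$. Hence there is a constant $K$ with the following property. If $Q(N)>KY$ and a sublattice of index $N$ is a ground state, then one of the two intervals contains no index with $Q\le Y$.

Each such $N$ has, within distance $2H$, a set of measure $H$ that is exceptional in Lemma \ref{gaps}. These $N$ are therefore covered by $O(M^{2+\eta}/(H^2Y))$ intervals of length $H$. We count them according to the size of $Q(N)$.
\begin{itemize}
\item By Lemma \ref{repel}, each interval contains $O(HY/M)$ integers with $KY<Q(N)\le2KY$. This gives $O(M^{\bar\gamma+\eta})$ for each of the $O(\log M)$ dyadic values of $Y$.
\item For $Q(N)>KM^{1-\eta}$, take $Y=M^{1-\eta}$ and count all integers in the intervals. This gives $O(M^{\bar\gamma+2\eta})$.
\item By Lemma \ref{repel}, only $O(M^{\bar\gamma+\eta})$ integers in $[M,2M]$ have $Q(N)\le KM^{\bar\gamma+\eta}$.
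\end{itemize}
Summing over dyadic $M$ gives $\mathcal N_p(M)\lesssim M^{\bar\gamma+2\eta}$. Since $\eta$ is arbitrary, Theorem \ref{T2} follows.

\section{Conclusions and outlook}

The infinite sequence of plateaux conjectured in Ref.~\cite{RPZD} exists for every power law and for the logarithm. It is richer than the proposed family of crystals with rows along an axis. For the crystals of Theorem \ref{T1} one nearest-neighbor vector determines the others, so only $O(\sqrt M)$ of those with $N\le M$ have such a vector on an axis. Almost all of them are tilted. At the same time, for almost all $N$ no Bravais lattice is a ground state at filling $1/N$.

For $p\le1$ the exponent reflects a simple balance. A crystal has strain energy $Q/N^2$, and its nearest rivals differ from it in relative density by about $1/Q$. Walls at spacing $R$ repair that difference at a cost of about $1/(NR)+R^{2-p}/Q^2$. The optimized cost matches the strain energy at $Q=N^{(4-p)/(5-p)}$.

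Several questions remain open. For $1<p<2$ the exponent is only confined between $(4-p)/(5-p)$ and $3/4$. We have counted plateaux with one particle per unit cell, and have not determined the ground states between them or whether the full staircase is a devil's staircase. The lattice Green function, used in Ref.~\cite{RPZD} in place of $-\log r$, is not covered, and neither is positive temperature.

\end{document}
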